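\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Regular Separability of WSTS by a Finite Quotient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that disjoint languages of well-structured transition systems (WSTS) have a regular separator.
The separator is a quotient of one of the two systems: we merge two states if they share an accepted word with exactly the same states of the other system.
An induction on words shows that merging preserves disjointness, and a chain argument shows that the quotient is finite.
The proof allows arbitrary well quasi orders and infinite branching, covers both upward and downward compatibility, and involves no determinization.
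\end{abstract}

\section{Introduction}

Well-structured transition systems (WSTS)~\cite{ACJT96,FS01} are a common generalization of Petri nets, lossy channel systems, and many other infinite-state models.
Their states carry a well quasi order (WQO) in which larger states can imitate smaller ones.
With letters on the transitions and an upward-closed set of final states, a WSTS becomes an acceptor of finite words~\cite{GRV07}.

\paragraph*{Regular Separability}
Our subject is the main theorem of the article~\cite{Article} by Czerwi\'nski, Keskin, Lasota, Meyer, Muskalla, Narayan Kumar, and Saivasan.
\begin{center}
If two WSTS accept no common word, a regular language separates their languages.
\end{center}
The proof in~\cite{Article} turns a finitely-represented inductive invariant of the product into a separator, a step that needs one system to be deterministic.
Since determinization can destroy the WQO, the authors introduce converging transition systems over completely distributive lattices.
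They reduce to countable state spaces, close an invariant under limits, and obtain the finite representation with Zorn's lemma.

We argue directly on the given systems $U$ and $V$.
The \emph{conflict set} of a state $s$ of $U$ consists of the states of $V$ that accept some word also accepted from $s$.
Two observations prove the theorem.
Merging the states of $U$ that have the same conflict set creates no new conflicts, so the language stays disjoint from that of $V$.
And there are only finitely many conflict sets, so the result of merging is a finite automaton.
Beyond the definitions, we only use that sequences in a WQO have increasing subsequences and that larger states accept more words.
We include the proofs of both facts.

\paragraph*{Compatibility}
The theorem is extended to downward-compatible WSTS in~\cite{Article} by reversing the systems.
Our quotient handles this case as it stands.
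The second result of that article, the non-determinizability of WSTS, is neither used nor reproved here.

\paragraph*{Related Work}
The theorem first appeared in~\cite{CONCUR18}, where it is proved with ideal completions under the assumption that one system is finitely branching.
Keskin and Meyer~\cite{CONCUR23} removed the assumption.
Their argument is the one presented in~\cite{Article}, and we know of no other proof of the general statement.
For the special case of vector addition systems with states, K\"ocher and Zetzsche~\cite{KZ23} construct separators of optimal size.

The ingredients of our proof have precedents.
The conflicting pairs of states form the backward reachability set of the product, known from the backward algorithm for coverability~\cite{ACJT96}.
Its complement is the greatest inductive invariant, which is used in~\cite{CONCUR18} to bound the size of separators for Petri nets.
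The quotient is an existential abstraction in the sense of Clarke, Grumberg, and Long~\cite{CGL94}.
The finiteness argument, Lemma~\ref{lem:finite}, is a piece of classical WQO theory.
It is the idea behind the theorem of de~Luca and Varricchio~\cite{dLV94} that a language is regular if it is closed under both a right-monotone and a left-monotone WQO.
What we contribute is the choice of the equivalence, and the observation that its quotient separates without any assumption of determinism.

\subsection*{Outline}
Section~\ref{sec:wsts} fixes the definitions.
Section~\ref{sec:sep} proves the theorem, and Section~\ref{sec:down} treats downward compatibility.
We close with two questions in Section~\ref{sec:conclusion}.

\section{Well-Structured Transition Systems}\label{sec:wsts}

\paragraph*{Orders}
A \emph{WQO} is a set with a reflexive and transitive relation $\leq$ such that every infinite sequence $s_0,s_1,\ldots$ has positions $i<j$ with $s_i\leq s_j$.

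\begin{lem}\label{lem:subseq}
Every infinite sequence in a WQO has an infinite subsequence $s_{i_0}\leq s_{i_1}\leq\cdots$.
\end{lem}
\begin{proof}
Call a position $i$ terminal if no $j>i$ satisfies $s_i\leq s_j$.
There are finitely many terminal positions, since otherwise their entries would form a sequence violating the WQO property.
Start after all of them, and repeatedly move to a later position with an entry at least as large.
\end{proof}

\paragraph*{Labeled Transition Systems}
Fix a finite alphabet $\Sigma$.
A \emph{labeled transition system} (LTS) $U=(S,I,\to,F)$ has a set of states $S$, initial states $I\subseteq S$, final states $F\subseteq S$, and transitions ${\to}\subseteq S\times\Sigma\times S$.
Each of these sets may be infinite.
We write $L_U(s)$ for the set of words that label a path from $s$ to a final state.
The language of $U$ is $L(U)=\bigcup_{s\in I}L_U(s)$.
If $S$ is finite, then $U$ is a non-deterministic finite automaton and $L(U)$ is regular.

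\paragraph*{Well-Structuredness}
An (upward-compatible) \emph{WSTS} is an LTS with a WQO on its states such that, whenever $s\leq s'$,
\begin{itemize}
\item if $s$ is final, then so is $s'$, and
\item if $s\xrightarrow{a}r$, then $s'\xrightarrow{a}r'$ for some $r'\geq r$.
\end{itemize}
These two conditions enter our proof only through the following consequence.

\begin{lem}\label{lem:mono}
In a WSTS $U$, $s\leq s'$ implies $L_U(s)\subseteq L_U(s')$.
\end{lem}
\begin{proof}
Take an accepting path from $s$.
The second condition, applied to one transition after the other, gives a path from $s'$ with the same label that ends above a final state.
By the first condition, this path is accepting.
\end{proof}

\section{Regular Separability}\label{sec:sep}

A \emph{regular separator} of $L_1,L_2\subseteq\Sigma^*$ is a regular language that includes $L_1$ and does not meet $L_2$.
The following is the main theorem of~\cite{Article}.

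\begin{thm}\label{thm:main}
Let $U$ and $V$ be WSTS.
Then $L(U)$ and $L(V)$ have a regular separator if and only if they are disjoint.
\end{thm}

\subsection{Proof Principle}

Let $U=(S,I_U,\to,F_U)$ and $V=(T,I_V,\to,F_V)$ be arbitrary LTS.
Orders play no role until Section~\ref{sec:finite}.

\begin{defi}
The \emph{conflict set} of a state $s\in S$ is
\[
C(s)\ =\ \{\,t\in T \mid L_U(s)\cap L_V(t)\neq\emptyset\,\}\ .
\]
\end{defi}

\begin{thm}\label{thm:principle}
If $L(U)\cap L(V)=\emptyset$ and $C$ takes finitely many values, then $L(U)$ and $L(V)$ have a regular separator.
\end{thm}

\subsection{Proving the Proof Principle}

\paragraph*{Constructing the Separator}
Let $A$ be the image of $U$ under the map $C$.
Its states are the sets $C(s)$ with $s\in S$.
The initial states are the sets $C(s)$ with $s\in I_U$, and the final states are the sets $C(s)$ with $s\in F_U$.
The transitions are
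\[
C(s)\xrightarrow{a}C(s')\qquad\text{for all transitions } s\xrightarrow{a}s' \text{ of } U\ .
\]

\paragraph*{Proving Separation}
A path of $A$ need not come from a path of $U$, because it may enter a state through one representative and leave it through another.
So $A$ may accept new words.
The next lemma says that these words cause no new conflicts.

\begin{lem}\label{lem:conflict}
Let $q$ be a state of $A$ and $t$ a state of $V$.
If $w\in L_A(q)\cap L_V(t)$, then $t\in q$.
\end{lem}
\begin{proof}
We use induction on the length of $w$, for all $q$ and $t$ simultaneously.

If $w=\varepsilon$, then $q$ is final, so $q=C(s)$ for some $s\in F_U$.
Both $s$ and $t$ accept $\varepsilon$, and hence $t\in C(s)=q$.

If $w=av$ with $a\in\Sigma$, there are transitions $q\xrightarrow{a}q'$ in $A$ and $t\xrightarrow{a}t'$ in $V$ with $v\in L_A(q')\cap L_V(t')$.
The former is the image of a transition $s\xrightarrow{a}s'$ of $U$, where $C(s)=q$ and $C(s')=q'$.
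The induction hypothesis gives $t'\in q'=C(s')$.
So $s'$ and $t'$ accept a common word $u$, possibly different from $v$.
Then $s$ and $t$ both accept $au$, and hence $t\in C(s)=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
As $A$ has finitely many states, $L(A)$ is regular.
The map $C$ preserves initial states, transitions, and final states, so $L(U)\subseteq L(A)$.
Suppose $w\in L(A)\cap L(V)$.
Then $w\in L_A(C(s))\cap L_V(t)$ for some $s\in I_U$ and $t\in I_V$.
Lemma~\ref{lem:conflict} gives $t\in C(s)$.
Thus the initial states $s$ and $t$ accept a common word, contrary to $L(U)\cap L(V)=\emptyset$.
\end{proof}

\subsection{Finitely Many Conflict Sets}\label{sec:finite}

It remains to show that the principle applies to WSTS.
Given infinitely many conflict sets, the WQO on $S$ would arrange infinitely many of them into a strictly increasing chain, and the WQO on $T$ forbids such a chain.

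\begin{lem}\label{lem:finite}
Let $S$ and $T$ be WQOs, and let $f$ map elements of $S$ to subsets of $T$ so that
\begin{equation}\label{eq:mono}
t\in f(s),\quad s\leq s',\quad t\leq t'\qquad\text{imply}\qquad t'\in f(s')\ .
\end{equation}
Then $f$ takes finitely many values.
\end{lem}
\begin{proof}
Otherwise, there are $s_0,s_1,\ldots$ with pairwise distinct values.
By Lemma~\ref{lem:subseq}, we may assume $s_0\leq s_1\leq\cdots$.
Then \eqref{eq:mono} gives $f(s_0)\subsetneq f(s_1)\subsetneq\cdots$.
For every $i$, pick $t_i\in f(s_{i+1})\setminus f(s_i)$.
As $T$ is a WQO, there are $i<j$ with $t_i\leq t_j$.
Since $t_i\in f(s_{i+1})$ and $s_{i+1}\leq s_j$, Property~\eqref{eq:mono} yields $t_j\in f(s_j)$.
This contradicts the choice of $t_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Languages that have a separator are disjoint.
For the converse, note that $s\leq s'$ and $t\leq t'$ imply $L_U(s)\cap L_V(t)\subseteq L_U(s')\cap L_V(t')$ by Lemma~\ref{lem:mono}.
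So $C$ satisfies~\eqref{eq:mono}.
By Lemma~\ref{lem:finite} it takes finitely many values, and Theorem~\ref{thm:principle} applies.
\end{proof}

\subsection{Discussion}

The proof is complete at this point and does not depend on the following remarks.

\paragraph*{Determinism}
A state of the separator in~\cite{CONCUR18,Article} records a single state of the second system.
That state has to dominate whatever the second system can reach on the input read so far, which is the reason for requiring determinism.
A state of $A$ is a whole set of states of $V$, and Lemma~\ref{lem:conflict} applies to all paths of $V$ alike.
It does not matter that the subsets of a WQO may fail to form a WQO, since only finitely many subsets occur.

\paragraph*{Silent Transitions}
WSTS are sometimes allowed $\varepsilon$-transitions, and a larger state may then imitate a transition by a path with the same label.
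Lemma~\ref{lem:mono} holds for them with the same proof.
Replace the transitions by all $s\xrightarrow{a}s'$ such that some path from $s$ to $s'$ has label $a\in\Sigma$, and declare $s$ final if it accepts $\varepsilon$.
The result is an LTS in which every state has the same language as before.
So $C$ still satisfies~\eqref{eq:mono}, and Theorem~\ref{thm:main} holds for this model too.

\paragraph*{Size of the Separator}
The set $\{(s,t)\mid t\in C(s)\}$ is upward closed in the product WQO $S\times T$.
It is therefore the upward closure of finitely many pairs $(s_1,t_1),\ldots,(s_n,t_n)$.
Then
\[
C(s)\ =\ \{\,t\in T\mid s_i\leq s\text{ and }t_i\leq t\text{ for some }i\,\}
\]
depends only on $\{i\mid s_i\leq s\}$, and so $A$ has at most $2^n$ states.

\paragraph*{Well-Foundedness}
The conclusion of~\cite{Article} asks whether the theorem extends to well-behaved transition systems~\cite{BFM17}, whose order is only required to have no infinite antichain.
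It does not.
Let both $U$ and $V$ have the states $(\mathbb{Z},\leq)$ and the initial state $0$.
In $U$, the letter $a$ adds one, the letter $b$ subtracts one, and the states $\geq 0$ are final.
In $V$, the letters swap their effects, and the states $\geq 1$ are final.
Both systems are upward compatible and totally ordered.
Now $L(U)$ is the non-regular set of words with at least as many $a$'s as $b$'s, and $L(V)$ is its complement in $\{a,b\}^*$.
The only separator is $L(U)$ itself.

\section{Downward-Compatible WSTS}\label{sec:down}

In a \emph{downward-compatible WSTS}, the states again form a WQO under $\leq$, but the two conditions from Section~\ref{sec:wsts} are required of the reverse order.
Thus the final states are downward closed, and smaller states imitate larger ones.

\begin{thm}
Let $U$ and $V$ be downward-compatible WSTS.
Then $L(U)$ and $L(V)$ have a regular separator if and only if they are disjoint.
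\end{thm}
\begin{proof}
The proof of Lemma~\ref{lem:mono}, read in the reverse order, shows that the language of a state includes that of every larger state.
So if $L_U(s)\cap L_V(t)$ is empty, it stays empty when $s$ and $t$ increase.
This means that $f(s)=T\setminus C(s)$ satisfies~\eqref{eq:mono}.
By Lemma~\ref{lem:finite}, $f$ takes finitely many values, and hence so does $C$.
If the languages are disjoint, Theorem~\ref{thm:principle} gives the separator.
The other direction is immediate.
\end{proof}

\section{Conclusion and Future Work}\label{sec:conclusion}

When two WSTS have disjoint languages, a finite quotient of either one is already a separator.
The quotient preserves disjointness for arbitrary transition systems, and well-structuredness is needed only to make it finite.

This suggests two questions.
Which natural classes of systems beyond WSTS have finitely many conflict sets?
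And for concrete models such as lossy channel systems, how much larger than a smallest separating automaton can the quotient be?

\end{document}
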